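\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of measure rigidity]{A short proof of measure rigidity for solvable group actions in the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a nontrivial subgroup of $\SL_n(\R)$ generated by unipotent flows. Let $S$ be a diagonalizable flow that normalizes $F$, contracts a line and expands a complementary hyperplane. Einsiedler and Shi proved that every $SF$ invariant and ergodic probability measure on $\SL_n(\R)/\SL_n(\Z)$ is homogeneous, using Tits' description of the irreducible representations of semisimple groups over $\Q$. We replace this representation theory by a comparison of eigenvalues, which produces a matrix of rank one in the Lie algebra supplied by Ratner's theorem.
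\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and write $X=G/\Gamma$ for the space of unimodular lattices, where $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$. Suppose that $F\le G$ is generated by one parameter unipotent subgroups and is normalized by a one parameter $\R$-diagonalizable subgroup $S$. We ask when an $SF$ invariant and ergodic probability measure on $X$ must be \emph{homogeneous}, that is, invariant under a closed subgroup of $G$ and concentrated on one closed orbit of that subgroup.

For the action of $F$ alone, homogeneity is Ratner's theorem \cite{r91}. Mozes \cite{m95} and Margulis--Tomanov \cite{mt96} deduced it for $SF$ when $SF$ is epimorphic in a group generated by one parameter unipotent subgroups. Shi and Weiss \cite{sw} treated a class of non-epimorphic groups for $n=3$, and found non-homogeneous examples for $n=4$. Einsiedler and Shi \cite{es} then gave a condition on $S$ that suffices in every dimension. Their theorem has recently been applied to Birkhoff genericity by Shah and Yang \cite{sy26}, and we know of no proof of it other than the original one.

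Following \cite{es}, call $S$ \emph{simple} if $S=\{a_t=\exp(tA):t\in\R\}$ for a real diagonalizable matrix $A$ with eigenvalues
\begin{equation}\label{eq;weights}
r_1,\ldots,r_{n-1},-1,\qquad\text{where } r_i>0 \text{ and } r_1+\cdots+r_{n-1}=1.
\end{equation}
The purpose of this note is to give a short proof of their result.

\begin{thm}[Einsiedler--Shi]\label{thm;main}
Suppose that $F\le G$ is nontrivial and generated by one parameter unipotent subgroups, and that $S$ is simple and normalizes $F$. If a probability measure $\mu$ on $X$ is invariant and ergodic under $SF$, then $\mu$ is homogeneous.
\end{thm}

The nontriviality of $F$ is implicit in \cite{es}. It is necessary, as the geodesic flow for $n=2$ shows.

We begin as in \cite{es}, with the reduction of \cite{m95,mt96}: the $F$ ergodic components of $\mu$ are Haar measures on orbits of a single group $H$, and $\mu$ lives on one orbit of the normalizer of $H$. The argument by which recurrence forces $H$ to be semisimple is also taken from \cite{es}. The main difficulty is to show that the centralizer of $H$ is abelian. In \cite{es} this is done by passing to isotypic components, describing the representation through a division algebra over a number field by a theorem of Tits \cite{t71}, and computing the centralizer at the split real, quaternionic and complex places. A second application of Ratner's theorem then finishes the proof.

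The new point here is that, by \eqref{eq;weights}, an eigenvector of $\ad A$ that does not preserve the contracted line is a matrix of rank one. The Lie algebra of $H$ contains such a matrix, so its centralizer preserves a line. Commutators in the centralizer therefore kill a nonzero vector. Their common kernel is rational and $S$ invariant, so by recurrence it is all of $\R^n$. The last step of the proof is also elementary, and Ratner's theorem is applied only once. Eigenvectors of $\ad A$ were already used in the case by case analysis of \cite{sw}, and a classification of related subalgebras by means of root systems appears in the appendix of \cite{sy24}. We need no classification, and we do not recover the explicit description of the representation obtained in \cite{es}.

\section{Lie algebras over $\Q$}

Let $\fg=\mathfrak{sl}_n(\R)$. A subspace of $\R^n$ or of $\fg$ is \emph{rational} if it has a basis with rational entries, or equivalently if it is cut out by rational linear equations. We use only the following textbook facts about a real Lie algebra $\fh$ of matrices; see \cite[Chapter I]{bo}. The radical of $\fh$ is the orthogonal complement of $[\fh,\fh]$ for the Killing form. If $\fh$ consists of nilpotent matrices, then it kills a nonzero vector (Engel's theorem). If $\fh$ is semisimple, then $[\fh,\fh]=\fh$ and all derivations of $\fh$ are inner.

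\begin{prop}\label{prop;abelian}
Let $S$ be simple, and suppose that $0$ and $\R^n$ are the only $S$ invariant rational subspaces of $\R^n$. Let $\fh\ne0$ be a rational subalgebra of $\fg$, normalized by $S$, whose radical consists of nilpotent matrices. If $\fn$ is the normalizer of $\fh$ in $\fg$, then $\fn/\fh$ is abelian.
\end{prop}

\begin{proof}
We will use the following observation three times.
\begin{itemize}
\item[$(*)$] If a rational $\Ad(S)$ invariant subspace $\fm\subset\fg$ kills a nonzero vector, then $\fm=0$.
\end{itemize}
Indeed, $\{v\in\R^n:\fm v=0\}$ is rational, $S$ invariant and nonzero, so it equals $\R^n$.

Let $\fr$ be the radical of $\fh$ and let $\fz$ be the centralizer of $\fh$ in $\fg$. Since $\fh$ is rational and $\Ad(S)$ invariant, so are $\fr$, $\fz$ and $[\fz,\fz]$. By Engel's theorem and $(*)$ we have $\fr=0$. Thus $\fh$ is semisimple. Its derivations are inner, so $\fn=\fh+\fz$, and it remains to show that $[\fz,\fz]=0$.

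Choose a basis $v_1,\ldots,v_n$ of $\R^n$ with $Av_i=r_iv_i$ for $i<n$ and $Av_n=-v_n$. The line $\R v_n$ is not $\fh$ invariant, since otherwise $\fh=[\fh,\fh]$ would kill $v_n$, contrary to $(*)$. As $\ad A$ is diagonalizable over $\R$ and preserves $\fh$, its eigenvectors in $\fh$ span $\fh$. Hence there are $Y\in\fh$ and $c\in\R$ with
\[
[A,Y]=cY\qquad\text{and}\qquad Yv_n\notin\R v_n .
\]
The matrix $Y$ maps the $\lambda$-eigenspace of $A$ into the $(\lambda+c)$-eigenspace. So $Yv_n$ is an eigenvector outside $\R v_n$ with eigenvalue $c-1$. This eigenvalue must be one of the $r_j$, and therefore $c>1$. For $i<n$ we then have $r_i+c>1$, while no eigenvalue of $A$ exceeds $1$. Hence $Yv_i=0$ for all $i<n$, and the image of $Y$ is the line spanned by $Yv_n$.

Every element of $\fz$ commutes with $Y$ and so preserves this line. Consequently $[\fz,\fz]$ kills $Yv_n$, and $(*)$ gives $[\fz,\fz]=0$.
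\end{proof}

\section{Measure rigidity}

We now prove Theorem \ref{thm;main}, and keep its notation and hypotheses throughout. The one deep input is the following. Its first assertion is Ratner's theorem \cite{r91}. For the second see \cite[Proposition 3.2]{s91}, and also \cite[Proposition 1.1]{bp} and \cite[Theorem 2]{t00}.

\begin{thm}\label{thm;ratner}
Let $\nu$ be an $F$ invariant and ergodic probability measure on $X$, and let $H$ be the identity component of its stabilizer in $G$. Then the support of $\nu$ is a single $H$ orbit. If $g\Gamma$ lies on this orbit, then $g^{-1}Hg$ is the identity component of the group of real points of a $\Q$-subgroup of $\SL_n$ whose radical is unipotent.
\end{thm}

In particular, the Lie algebra of $g^{-1}Hg$ is rational and its radical consists of nilpotent matrices.

The next two lemmas are known, and we include their proofs for completeness. The first is a form of \cite[Lemma 3.2]{es}.

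\begin{lem}\label{lem;recurrence}
For $\mu$-almost every $x=g\Gamma$, the only rational subspaces of $\R^n$ invariant under $g^{-1}Sg$ are $0$ and $\R^n$.
\end{lem}

\begin{proof}
By Poincar\'e recurrence we may assume that $x$ is recurrent under $a_t$ in both time directions. Suppose that $V$ is rational of dimension $k$, where $0<k<n$, and that $gV$ is $S$ invariant. Let $w\in\bigwedge^k\Z^n$ span $\bigwedge^kV$. Then $a_tgw=e^{\lambda t}gw$, where $\lambda$ is the sum of $k$ of the $n$ numbers in \eqref{eq;weights}. No such sum vanishes, so there is a sequence $t_i$ with $\lambda t_i\to-\infty$ and $a_{t_i}x\to x$. Write $a_{t_i}g=g_i\gamma_i$ with $g_i\to g$ and $\gamma_i\in\Gamma$. The nonzero integral vectors $\gamma_iw=e^{\lambda t_i}g_i^{-1}gw$ then tend to $0$, which is impossible.
\end{proof}

Let $\mu=\int_X\mu_x\dd\mu(x)$ be the ergodic decomposition of $\mu$ under $F$. The second lemma is due to Mozes \cite{m95} and Margulis--Tomanov \cite{mt96}.

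\begin{lem}\label{lem;normalizer}
There is a closed connected subgroup $H\ge F$, normalized by $S$, such that for almost every $x$ the stabilizer of $\mu_x$ has identity component $H$ and the support of $\mu_x$ is $Hx$. Moreover, $\mu$ is concentrated on one orbit of the identity component $N$ of $N_G(H)$.
\end{lem}

\begin{proof}
Let $\fh_x$ be the Lie algebra of the stabilizer of $\mu_x$. It depends measurably on $x$, because the set of pairs $(\nu,Y)$ such that $\exp(\R Y)$ fixes the probability measure $\nu$ is closed. Each $b\in SF$ preserves $\mu$ and normalizes $F$, so $\mu_{bx}=b\mu_x$ and $\fh_{bx}=\Ad(b)\fh_x$ almost everywhere.

The distribution of $\fh_x$ is thus an $\Ad(S)$ invariant probability measure on the union of the Grassmannians of $\fg$. Since $\ad A$ is diagonalizable over $\R$, every $\Ad(a_t)$ orbit there converges to a fixed point as $t\to\infty$, as one sees in Pl\"ucker coordinates. By Poincar\'e recurrence, $S$ normalizes $\fh_x$ for almost every $x$. So does $F$, because it stabilizes $\mu_x$. By ergodicity, $\fh_x$ is almost everywhere equal to a fixed subalgebra $\fh$. Let $H$ be the corresponding connected group. Almost every $x$ lies in the support of $\mu_x$, so the first assertion follows from Theorem \ref{thm;ratner}.

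By the same theorem, $g^{-1}\fh g$ is rational for almost every $g\Gamma$. This subspace determines the coset $N_G(H)g$. There are only countably many rational subspaces, and $N$ has countable index in $N_G(H)$, so countably many $N$ orbits carry $\mu$. Since $SF\le N$, ergodicity shows that one of them has full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
Choose $x_0=g\Gamma$ with $\mu(Nx_0)=1$ at which the conclusions of both lemmas hold. The Lie algebra $\fh$ of $H$ is nonzero because $F$ is nontrivial. By Theorem \ref{thm;ratner} and Lemma \ref{lem;recurrence}, Proposition \ref{prop;abelian} applies to $g^{-1}Sg$ and $g^{-1}\fh g$. As $N$ is connected, it follows that $N/H$ is abelian.

Let $L$ be the stabilizer of $\mu$ in $N$. It is closed and contains $S$ and $H$, so it is normal in $N$. It also contains every $\gamma\in N$ that fixes $x_0$. Indeed, if $x=bx_0$ with $b\in N$, then
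\[
\gamma x=(\gamma b\gamma^{-1}b^{-1})x\in Hx .
\]
Since $\gamma$ normalizes $H$, for almost every $x$ the measure $\gamma\mu_x$ is an $H$ invariant probability measure on $Hx$, and hence equals $\mu_x$. Integrating gives $\gamma\mu=\mu$.

Therefore $bx_0\mapsto bL$ is a well defined Borel map from $Nx_0$ to $N/L$. It is $SF$ invariant, because $L$ is normal and contains $SF$. By ergodicity, one of its fibers $bLx_0=Lbx_0$ has full measure. Thus $\mu$ is $L$ invariant and concentrated on a single $L$ orbit. An orbit of a closed subgroup that carries an invariant probability measure is closed in $X$ \cite[Theorem 1.13]{rag}, so $\mu$ is homogeneous.
\end{proof}

\begin{rem}
The proof gives a little more. Let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of $A$. Lemma \ref{lem;recurrence} uses only that no sum of $k$ of them vanishes for $0<k<n$. Proposition \ref{prop;abelian} uses only the inequality
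\[
\lambda_{n-1}-\lambda_n>\lambda_1-\lambda_{n-1}.
\]
Indeed, this makes $\lambda_n$ a simple eigenvalue, and in the proof we get $c\ge\lambda_{n-1}-\lambda_n$, so that $\lambda_i+c>\lambda_1$ for all $i<n$. Theorem \ref{thm;main} therefore holds under these two conditions in place of simplicity. For example, it holds for $A=\operatorname{diag}(6,5,-1,-10)$.
\end{rem}

\end{document}
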